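\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{op}{Open Problem}
\newcommand{\EXP}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Bounded-Memory Routing in Plane Graphs:}\\
       \MakeUppercase{Random Walks are Still Optimal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Face routing delivers a packet in any connected plane graph in a linear
number of steps, but it writes the coordinates of a point into the packet's
header. We show that no bounded number of header bits can take the place of
this point. For every randomized routing algorithm with a header of bounded
size, there are connected $n$-vertex plane graphs of maximum degree~3 on which
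it takes $\Omega(n^2)$ expected steps. This holds even if the algorithm sees
the exact coordinates of the source, the target, the previous vertex, and
everything within a fixed number of hops. A random walk, which uses none of
this information, matches the bound. We also show that deterministic routing
in plane graphs requires $\Omega(\log\log n)$ header bits, and that no
deterministic algorithm with a bounded header works for all connected unit
disk graphs.
\end{abstract}

\section{Introduction}

In geometric routing, the vertices of a network know their positions and those
of nearby vertices, and use them to forward a packet from a source $s$ to a
target $t$. The basic positive result of the area is \emph{face routing}
\cite{ksu,bmsu}. It guarantees delivery in every connected plane
graph\footnote{A \emph{plane graph} is a finite graph whose vertices are points
of $\mathbb{R}^2$ and whose edges are pairwise non-crossing line segments.}
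and, by way of planar subgraphs, in every connected unit disk
graph.\footnote{In a \emph{unit disk graph}, two points are adjacent exactly
when they are at distance at most 1.} It can be made to take $O(n)$ steps.
Although it is often called a constant-memory algorithm, it remembers a point
of the plane while it walks round a face. This paper asks whether a constant
number of \emph{bits} would do.

A \emph{bounded-memory routing algorithm} has a radius $k\ge1$ and a finite set
$S$ of headers, one of which is the initial header. When the packet is at a
vertex $v\ne t$, the algorithm is given the header, the coordinates of $s$,
$t$, $v$ and the previously visited vertex, and the geometric subgraph induced
by the vertices within $k$ hops of $v$. It then chooses a neighbour of $v$ and
a new header, according to a probability distribution that is an arbitrary
function of these data. Nothing is written at the vertices, and there is no
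restriction on computation or on the number of random bits.

The \emph{memoryless} case, in which $|S|=k=1$ and neither $s$ nor the previous
vertex is given, is well understood. Bose \etal\ \cite{b02} show that a
deterministic memoryless algorithm can handle all triangulations, but not all
convex subdivisions. Chen, Devroye, Dujmovi\'c and Morin \cite{cddm} show that
every randomized memoryless algorithm needs $\Omega(n^2)$ expected steps on
some convex subdivision. This is tight, since a random walk reaches $t$ in
$O(n^2)$ expected steps in any connected planar graph \cite{akllr}.

That lower bound does not survive the addition of a single bit. Bose, Durocher,
Mondal, Peabody, Skala and Wahid \cite{b15} route deterministically in convex
subdivisions with a one-bit header, and in monotone subdivisions using only the
previous vertex. Such algorithms take $O(n)$ steps, because a successful
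deterministic algorithm never traverses a directed edge twice with the same
header. For general plane graphs, the algorithms surveyed in \cite{b15} use
$\Theta(\log n)$ bits, an amount that suffices even without geometry
\cite{brav}. This leaves open whether a few bits are enough for all plane
graphs.

We show that they are not, and that with a bounded header geometry gains only a
constant factor in the worst case. \emph{Every bounded-memory routing
algorithm, randomized or not, takes $\Omega(n^2)$ expected steps on some
connected plane graphs of maximum degree 3} (Theorem~\ref{thm:main}). For
deterministic algorithms we prove two further results. An algorithm that works
for all connected plane graphs with at most $n$ vertices needs
$\Omega(\log\log n)$ header bits, even if it is designed for that $n$
(Theorem~\ref{thm:bits}). No bounded-memory algorithm works for all connected
unit disk graphs (Theorem~\ref{thm:udg}). Durocher, Kirkpatrick and Narayanan
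\cite{dkn} prove a result of the latter kind for headerless algorithms in three
dimensions.

The closest earlier work outside routing is Budach's theorem \cite{budach} that
no deterministic finite automaton escapes from all mazes in the square grid;
see \cite{abr} for the size of the traps and \cite{bk} for automata with
pebbles. Together with Ramsey's theorem, it can be used against deterministic
algorithms that are not told $s$. It does not give our results, for two
reasons. A random walk escapes from every trap, so for randomized algorithms
one has to control speed and not only reachability. Also, an algorithm that
knows $s$ and $t$ notices when a wall winds around one of them, and every wall
that separates them does.

We borrow several ideas. The use of Ramsey's theorem to make a local algorithm
depend only on order follows Naor and Stockmeyer \cite{ns}. Padding every
connection with an idempotent piece is in the spirit of the pattern lemma of
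Boja\'nczyk and Colcombet \cite{bc}. Kilibarda \cite{kil} shows that
deterministic maze automata can be reduced to wall followers, and
Section~\ref{sec:junctions} is a probabilistic counterpart of that reduction.
Finally, as in \cite{cddm}, the quadratic bound comes from laying a long path
in the direction that the algorithm does not favour.

\section{Discarding the Coordinates}

Fix an algorithm $\A$ with radius $k$ and header set $S$. In this section we
replace $\A$ by a finite probabilistic automaton and describe the pieces from
which our graphs are built. Throughout, $s$ is the origin, $t=(3,0)$, and
``can'' means ``can with positive probability.''

\subsection{Ray Graphs}

Let $K=2k+2$ and draw $K$ equally spaced rays from $s$, indexed by $\Z_K$. A
\emph{ray graph} is a graph of maximum degree at most 3 in which each vertex is
assigned to a ray, each edge joins consecutive rays, and the vertices on each
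ray are ordered from inner to outer. We require that no two edges between the
same two rays have their ends in opposite orders. A \emph{placement} puts the
vertices on their rays, in the given order, at radii in $(1,2)$. Every
placement is a plane graph.

The \emph{pattern} seen by a packet at $v$ is the subgraph within $k$ hops of
$v$, with its ray indices and orders, and with $v$ and the previous vertex
marked. There are finitely many patterns. A \emph{rule} assigns to each pattern
and header a distribution for the next vertex and header.

\begin{lemma}\label{lem:ramsey}
There is a rule $\RR$ such that, for every $\varepsilon>0$, every ray graph has
a placement on which each decision of $\A$ is within total variation distance
$\varepsilon$ of the decision of $\RR$. If $\A$ is deterministic, then so is
$\RR$, and the decisions are equal.
\end{lemma}

\begin{proof}
Sort the vertices of a pattern or ray graph by ray index, and within a ray from
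inner to outer. If there are $p$ vertices, any set of $p$ radii gives a
placement, by assigning the radii in increasing order. Fix an integer $j\ge1$.
Colour each set of $p$ radii by the list of all decision probabilities of $\A$
on all $p$-vertex patterns placed at those radii, rounded down to multiples of
$1/j$. There are finitely many colours and finitely many relevant $p$. By
Ramsey's theorem there is an infinite set $Y_j\subset(1,2)$ in which the colour
of a subset depends only on its size.

Evaluating $\A$ at radii from $Y_j$ gives a rule $\RR_j$. When a ray graph is
placed at radii from $Y_j$, each probability used by $\A$ is within $1/j$ of
that used by $\RR_j$. The rules form a compact set, so we take $\RR$ to be the
limit of a subsequence. If $\A$ is deterministic, take $\RR=\RR_1$.
\end{proof}

From now on, packets move according to $\RR$ unless we say otherwise.

\subsection{Plans and Gadgets}

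Let $M\ge2K$ be a multiple of $K$, to be fixed in
Section~\ref{sec:behaviours}. A \emph{plan} is a connected plane graph of
maximum degree at most 3, with horizontal and vertical edges, in which each
vertex $u$ has a label $\lambda(u)\in\Z_M$. We call its vertices \emph{nodes}
and its edges \emph{corridors}. The lengths of corridors in the drawing play no
role.

To \emph{expand} a plan, replace each corridor that runs east or north from $u$
to $v$ by a path that starts on ray $\lambda(u)\bmod K$ and advances one ray
with each edge. The number of edges in this path may be any number that is at
least $2M$ and congruent to $\lambda(v)-\lambda(u)$ modulo $M$. At a node, the
north corridor is declared to be further out than the east corridor, and the
west corridor further out than the south corridor. Since $K>2k$ and nodes are
more than $2k$ hops apart, this determines every pattern. So $\RR$ can be run
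on an expansion without drawing it.

We use the following theorem of Tamassia \cite{tam}. Take a connected planar
graph with a given embedding and outer face. Give its edges compass directions
that, at each vertex, are distinct and agree with the cyclic order. Walk round
each face with the face on the left, scoring $+1$ for a left turn, $-1$ for a
right turn and $-2$ for rounding a leaf. \emph{There is a plane drawing with
these directions if and only if every inner face scores $4$. In that case the
outer face scores $-4$, and there is such a drawing on an integer grid whose
side is linear in the number of edges.}

A \emph{gadget} is a plan in which some leaves on the outer face are designated
as \emph{terminals}. Each terminal has a horizontal corridor and a label
divisible by $K$. A terminal that points east can be \emph{glued} to a terminal
of another gadget that points west, after adding a multiple of $K$ to all
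labels of one gadget. The two terminals become a straight node, called a
\emph{joint}. No inner face is created, so the result is a gadget.

A \emph{wire} $g$ is a gadget with two terminals, its \emph{start} and its
\emph{end}. A traveller going from start to end has a \emph{heading}, east or
west, at each terminal, so we speak of east--east wires, east--west wires, and
so on. The reverse of $g$ is $\bar g$, and $gh$ is $g$ followed by $h$. The
\emph{shift} of $g$ is the label of its end minus the label of its start. The
\emph{twist} $\tau(g)$ is the score of the walk from start to end that has the
outer face on its left. The two terminals account for the whole score of the
outer face, so $\tau(\bar g)=-\tau(g)$. Equivalently, the walk from start to
end along the other side turns by the same amount. Shift and twist are additive.
There is a path of any twist $\tau$ that is compatible with its headings, and
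it needs only $|\tau|+1$ corridors.

By Tamassia's theorem, if an east--east wire has twist $-4$ and shift $0$, then
gluing its end to its start gives a plan. Its right side bounds a new inner
face, and its left side stays on the outer face.

\subsection{Behaviours}\label{sec:behaviours}

The \emph{state} of a packet that is about to leave a terminal or joint
consists of its direction and its header. Let
$X=\{\text{east},\text{west}\}\times S$ be the set of states, and let $q=|X|$.
A packet \emph{enters} a gadget in a state that points inward at a terminal,
and \emph{exits} the next time that it is in a state that points outward at a
terminal. It \emph{crosses} a wire if it exits at the other terminal. Near a
terminal, patterns are computed as if the corridor continued straight on, as it
does after gluing.

The \emph{behaviour} of an expanded gadget records, for each way of entering,
which exits can occur and whether the packet can stay inside forever. A packet
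in a finite Markov chain can stay forever exactly when it can reach a position
from which no exit is possible. Hence the behaviour of a glued gadget is
determined by those of its parts. In particular, the behaviours of east--east
wires form a semigroup with $2^{O(q^2)}$ elements. Recall that every element of
a finite semigroup has an idempotent power, whose exponent can be taken to be
at most the size of the semigroup.

Choose $M$ so that a straight run of $M$ edges, starting on ray $0$, has
idempotent behaviour. Every expanded corridor contains such a run more than $k$
hops from its nodes. Lengthening the corridor by $M$ therefore changes nothing,
and \emph{the behaviour of a gadget does not depend on its expansion}.

Order the idempotent behaviours of east--east wires by writing $f\le e$ if
$ef=fe=f$. Let $e$ be minimal in this order, and let $P$ be a wire with
behaviour $e$. We may take $\tau(P)=0$. Indeed, if $W$ has behaviour $e$ and
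$h$ is a path of twist $-2\tau(W)$, then an idempotent power of $WhW$ has twist
$0$ and behaviour at most $e$.

A gadget is \emph{padded} if gluing a copy of $P$ to any of its terminals
leaves its behaviour unchanged. Any gadget becomes padded when $P$ is glued to
all its terminals, and gadgets assembled from padded ones are padded. An
idempotent power of a padded east--east wire has behaviour at most $e$.
Therefore
\begin{equation}\label{eq:star}
  \text{every padded east--east wire has a power with behaviour } e .
\end{equation}
This is the only further use that we make of minimality.

\section{A Lower Bound for Any Bounded-Memory Algorithm}

The argument goes as follows. A packet that travels far along a row of copies
of $P$ settles into one of finitely many \emph{lanes}, and every padded wire
permutes the lanes. Each lane is of one of two kinds. A \emph{loose} lane can be
turned round, so that we can make it work against its own drift. A \emph{wall}
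lane follows one side of a wire and never changes sides, so that a cycle around
$s$ stops it. The final graph contains both obstacles.

\subsection{Lanes}

In a two-way infinite row of copies of $P$, the successive states of a packet at
the joints form a Markov chain on $X$, with an extra absorbing state for
packets that never reach another joint. Call this the \emph{row chain}. Which
of its transitions are possible depends only on $e$. A \emph{lane} is a
recurrent class of the row chain that contains a transition crossing $P$. The
lane \emph{runs east} if it contains an eastward crossing, and \emph{runs west}
if it contains a westward one. It may do both. Let $r\le q$ be the number of
lanes.

\begin{lemma}\label{lem:row}
Number the joints of the row from west to east. If a lane runs east and
contains the states $\xi$ and $\eta$, then for all large enough $d$, a packet in
state $\xi$ at joint $0$ can reach state $\eta$ at joint $d$. The same holds for
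west, with $-d$ in place of $d$.
\end{lemma}

\begin{proof}
Take a walk from $\xi$ to $\eta$ in the row chain that uses an eastward
crossing. Since $P^j$ and $P$ have the same behaviour, that crossing can be
replaced by a crossing of $j$ copies, for any $j\ge1$.
\end{proof}

Thus two packets in the same lane at the same joint can reach a common state at
a common joint. If the lane runs both ways, each of its states can reach any
other at the same joint.

At a terminal of a wire, we say that a lane runs \emph{forward} if it runs in
the direction of the heading there, and \emph{backward} if it runs in the
opposite direction.

\begin{lemma}\label{lem:perm}
For every padded wire $g$ there is a permutation $\pi_g$ of the lanes such that
the following hold whenever $y=\pi_g(x)$.
\begin{enumerate}
\item[(a)] A packet that enters $g$ in lane $x$ at the start, or in lane $y$ at
the end, exits with probability~1. It does so either in lane $x$ at the start or
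in lane $y$ at the end.
\item[(b)] These three statements are equivalent: $x$ runs forward; $y$ runs
forward; a packet can cross $g$ from $x$ to $y$. The same is true of running
backward and crossing from $y$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a short path, and pad it, to get a wire $h$ for which both $gh$ and $hg$
are defined. Close $(gh)^N$ into a formal ring. It need not be drawable; we use
only its Markov chain on pairs (joint, state). By \eqref{eq:star} we can choose
$N$ so that cutting the ring at any joint gives a wire with behaviour $e$.
Watched at any one joint, the chain then has the same possible transitions as
the row chain.

Fix a copy of $g$, and let $C$ be the set of pairs reachable from lane $x$ at
its start. A packet that begins in $x$ returns to that joint with
probability~1, so $C$ is a recurrent class whose trace on that joint is $x$. The
trace of $C$ on any joint is either empty or a recurrent class of the row
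chain.

Suppose that some trace is a lane that runs forward. As in
Lemma~\ref{lem:row}, a packet in $C$ can then travel arbitrarily far forward
round the ring. So every trace contains a forward crossing, and the packet
crosses our copy of $g$. The same holds for backward travel. Since $x$ runs in
some direction, the trace $y$ at the end of $g$ is a lane, and it runs in the
same directions as $x$. Put $\pi_g(x)=y$. Distinct recurrent classes are
disjoint, so $\pi_g$ is a permutation, and (a) holds because $C$ is closed.

It remains to show that $x$ runs forward if a packet can cross $g$ from $x$.
Since $g$ is padded, that packet can also cross a copy of $P$ glued to the start
of $g$, which is what is required. The backward case is symmetric.
\end{proof}

By (b), the lanes $x$ and $\pi_g(x)$ are always connected by a crossing in at
least one direction. With (a), this gives $\pi_{gh}=\pi_h\circ\pi_g$,
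$\pi_{\bar g}=\pi_g^{-1}$ and $\pi_P=\mathrm{id}$.

We will also need to undo a wire without reversing it. Given $g$, let $h$ be a
padded path of twist $-\tau(g)$ for which $gh$ and $hg$ are defined, and put
\[
   g^{-1}=h(gh)^{M\cdot r!-1}.
\]
Then $gg^{-1}$ has twist $0$, shift $0$ and the identity permutation.

A lane $x$ is \emph{loose} if $\pi_f(x)=x$ for some padded wire $f$ whose two
headings are opposite. By passing to $f^{-1}$, we may take $f$ to be either
east--west or west--east. All other lanes are \emph{wall lanes}. If $x$ is
loose, then the wire $\bar gfg$ shows that $\pi_g(x)$ is loose. So every
$\pi_g$ preserves the two kinds of lane.

\subsection{Junctions}\label{sec:junctions}

Take a node with a corridor going west to terminal 1, a corridor going east to
terminal 2, and a corridor going north that is followed by one going east to
terminal 3. Pad it, and call the result $J$. Let $J_{ij}$ be the wire from
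terminal $i$ to terminal $j$ that is obtained by gluing a dead-end corridor to
the remaining terminal. Write $\pi_{ij}$ for its permutation. We have
$\tau(J_{12})=\tau(J_{13})=0$ and $\tau(J_{23})=-2$.

Lane $x$ at terminal $i$ \emph{sends to} lane $y$ at terminal $j\ne i$ if a
packet that enters $J$ in the first can exit in the second. We then say that
$y$ \emph{receives}, and that the two are \emph{linked}. Such a passage is a
crossing of $J_{ij}$. So by Lemma~\ref{lem:perm}, $y=\pi_{ij}(x)$, the sender
runs into $J$, and the receiver runs out of $J$. In particular, a lane has at
most one link to each other terminal. Also, a packet that enters $J$ in a lane
exits either in that lane at the same terminal or in a linked lane.

\begin{lemma}\label{lem:junction}
At every terminal of $J$, every wall lane has exactly one link.
\end{lemma}

\begin{proof}
We first show that a lane that receives and has two links is loose. The
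argument does not depend on the numbering of the terminals. Suppose, then, that
$x$ at terminal 1 sends to $z$ at terminal 3, and that $z$ is also linked to $y$
at terminal~2. We claim that $\pi_{12}(x)=y$.

Since $J$ is padded, we may insert many copies of $P$ on both sides of the joint
at terminal 3 of $J_{12}$, without changing the behaviour of $J$ or of
$J_{12}$. The remarks after Lemma~\ref{lem:row} then apply at that joint. There
are two cases.
\begin{itemize}
\item If $z$ sends to $y$, then $z$ runs both ways. A packet arriving from $x$
can turn into a state of $z$ that leads to $y$, so it can cross $J_{12}$ from
$x$ to $y$.
\item If $y$ sends to $z$, then packets entering $J_{12}$ in $x$ and in $y$ can
reach a common position and state, and hence a common exit.
\end{itemize}
In both cases Lemma~\ref{lem:perm}(a) proves the claim. The wire
$J_{31}J_{21}^{-1}J_{23}$ now takes $z$ to $x$, then to $y$, then back to $z$.
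It begins with the heading that enters terminal 3 and ends with the heading that
leaves it. So $z$ is loose.

Now consider the wall lanes at all three terminals. They are linked only to
wall lanes. By Lemma~\ref{lem:perm}(b), applied to $\pi_{12}$, $\pi_{23}$ and
$\pi_{31}$, equally many run into $J$ as run out of $J$. Each one that runs in
can cross a wire $J_{ij}$, so it sends to at least one lane. By the first part
of the proof, each one that runs out receives from at most one lane. Counting
shows that each of the former sends exactly once and each of the latter
receives exactly once. A wall lane that runs out therefore has exactly one
link, by the first part. A wall lane that does not run out receives nothing, so
it too has exactly one link.
\end{proof}

Let $A_{ij}$ be the set of wall lanes that, at terminal $i$, are linked to
terminal $j$. For $\{i,j,l\}=\{1,2,3\}$, the sets $A_{ij}$ and $A_{il}$
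partition the wall lanes. Hence
\begin{equation}\label{eq:sets}
  \pi_{ij}(A_{ij})=A_{ji}\qquad\text{and}\qquad \pi_{ij}(A_{il})=A_{jl}.
\end{equation}
Call the lanes in $A_{12}$ \emph{right} lanes and those in $A_{13}$
\emph{left} lanes. The next lemma says that a wire can make a full turn without
mixing the two.

\begin{lemma}\label{lem:turn}
There is a padded east--east wire $Z$, of twist $-4$ and shift $0$, that maps
right lanes to right lanes.
\end{lemma}

\begin{proof}
Let
\[
   Z=J_{12}\,J_{32}^{-1}\,J_{31}\,J_{21}^{-1}\,J_{23}\,J_{13}^{-1}.
\]
The headings match, and the twist is $0-2+0-0-2-0=-4$. If $\lambda_i$ is the
label of terminal $i$, then $J_{ij}$ has shift $\lambda_j-\lambda_i$, and the
six shifts cancel. By \eqref{eq:sets}, the six factors act as
\[
  A_{12}\to A_{21}\to A_{31}\to A_{13}\to A_{23}\to A_{32}\to A_{12}.\qedhere
\]
\end{proof}

For any arrangement of padded wires and copies of $J$, define the \emph{lane
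graph}. Its vertices are the pairs (joint or terminal, lane). Its edges are
given by the permutations of the wires and the links of the copies of $J$. A
packet that is in a lane stays in lanes, and in one component of the lane
graph, until it exits the arrangement.

Let $L$ be $J$ with $J_{12}^{-1}$ glued to terminal 2. We regard $L$ as an
east--east wire, of twist $0$ and shift $0$, with an extra \emph{side terminal}
on its left. By Lemma~\ref{lem:junction} and \eqref{eq:sets}, each component of
wall lanes in $L$ connects exactly two terminal lanes, in one of two ways:
\begin{itemize}
\item a right lane at the start is connected to the same lane at the end;
\item a left lane, at the start or at the end, is connected to a lane at the
side terminal.
\end{itemize}
Similarly, let $R$ be $J$ with $J_{13}^{-1}$ glued to terminal 3. Its side
terminal is on its right, and it has the same description with left and right
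exchanged.

The following lemma is what makes knowledge of $s$ useless. It applies to all
wires, including those that wind around $s$.

\begin{lemma}\label{lem:sides}
Every padded east--east wire $g$ maps right lanes to right lanes.
\end{lemma}

\begin{proof}
Suppose that $x$ is a right lane and $\pi_g(x)$ is a left lane. Let $L'$ be a
second copy of $L$, and close
\[
    L\;g\;L'\;g^{-1}\;Z
\]
into a ring. The twist is $-4$ and the shift is $0$, so the ring is a plan with
both side terminals on its outer face. It is therefore a padded wire $B$
between these two terminals.

Mark the right lanes at both ends of $L$ and at the start of $Z$. Mark their
images under $\pi_g$ at both ends of $L'$. The wires $g$, $g^{-1}$ and $Z$
connect marked lanes only to marked lanes. So does $L$, and it connects none of
them to its side terminal. The gadget $L'$ connects a marked lane either to a
marked lane, or to its side terminal and to nothing else. Hence no component of
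the lane graph that contains a marked lane reaches the side terminal of $L$.

The marked lane $\pi_g(x)$ is a left lane, so its component does contain a lane
at the side terminal of $L'$. No packet can cross $B$ between that lane and a
lane at the other terminal, in either direction. This contradicts
Lemma~\ref{lem:perm}(b).
\end{proof}

\subsection{The Construction}

Let $m$ be a large integer, and call a copy of $P^m$ or $\bar P^m$ a
\emph{stretch}. For each loose lane $x$, fix a padded east--west wire $f_x$ with
$\pi_{f_x}(x)=x$, and put
\[
    B_x=P^m\,f_x\,\bar P^m\,f_x^{-1}.
\]
The permutation of $B_x$ is the identity. A packet that crosses $B_x$ in lane
$x$ has to cross one stretch eastward and another westward, both in lane~$x$.

Let $Q$ consist of a stretch $P^m$, called the \emph{filter}, followed by all
the $B_x$, followed by a fixed padded east--west path. Start from the wire
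$PRLP$, and glue the end of $Q$ to the side terminal of $R$. Glue a corridor
ending in a leaf $\alpha$ to the start of $Q$, and a corridor ending in a leaf
$\beta$ to the side terminal of $L$. The result $U$ is an east--east wire of
twist $0$, with $\alpha$ on its right side and $\beta$ on its left side. We now
close $U$ into a ring around~$s$.

\begin{lemma}\label{lem:draw}
There is a ray graph with $O(m)$ vertices that consists of an expansion of $U$
whose end is joined to its start by an expansion of an east--east path $D$ with
three corridors. All copies of $P$ in the stretches have the same expansion,
which does not depend on $m$. In every placement, $\alpha$ lies on a bounded
face that contains $s$, and $\beta$ lies on the unbounded face.
\end{lemma}

\begin{proof}
Consider any east--east wire of twist $0$. Attach its terminals to the left and
right sides of an enclosing rectangle. Both new inner faces score $4$, so the
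wire has a grid drawing inside the rectangle. Erase the rectangle and apply the
map $(x,y)\mapsto(x+y,\,y-x)$. East and north corridors now run to the right,
with north above east, while west and south corridors run to the left, with west
above south. Lengthen the two terminal corridors until the terminals are the
only leftmost and rightmost points. Scale by a multiple of $10M$, and move each
node $u$ to the right by $\lambda(u)\in[0,M)$. This creates no crossings.
Putting a vertex at every integer abscissa of every corridor gives a drawing of
an expansion, which we call a \emph{level drawing}.

Fix a level drawing of $P$. Replace each stretch of $U$ by a single corridor
with the same end labels. The shape of the resulting plan does not depend on
$m$. Take a level drawing of it at a scale $\Theta(m)$, large enough that each of
the new corridors is longer than $m$ copies of the drawing of $P$. Draw those
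copies, flattened and sheared vertically, along the corridor. The unused length
is a multiple of $M$, and we add it to the adjoining corridor outside the
stretch. This gives a level drawing of $U$ with $O(m)$ vertices.

Extend the drawing by $2M$ edges to the left, to a node $a$, and by $2M$ edges
to the right, to a node $b$. From $b$, run a corridor to the left, below
everything else, to a point $a'$ whose abscissa exceeds that of $a$ by $K$.
Assign a vertex with abscissa $x$ to ray $x\bmod K$. Order each ray first by
abscissa and then by height. No two edges have their ends in opposite orders.
The vertices $a$ and $a'$ are consecutive on their ray, so we can identify them
and still have a ray graph. The three added corridors form an expansion of a
path $D$ that heads east, south and east.

The ring winds once around $s$. In any placement, the first edge from $a$
towards $U$ is the innermost edge between its two rays, so the face along the
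right side of $U$ is the bounded face that contains $s$. The last edge from $U$
to $b$ is the outermost edge between its two rays, so the face along the left
side of $U$ is unbounded.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:main}
For every bounded-memory routing algorithm $\A$ there is a constant $c>0$ such
that, for all sufficiently large $n$, there is a connected plane graph with $n$
vertices and maximum degree 3, containing vertices $s$ and $t$, on which $\A$
takes at least $cn^2$ expected steps to route from $s$ to $t$.
\end{theorem}

\begin{proof}
Let $T=\lfloor\delta m^2\rfloor$, for a small constant $\delta>0$ to be chosen
below. Place the ray graph of Lemma~\ref{lem:draw} as in
Lemma~\ref{lem:ramsey}, with $\varepsilon=1/(4T)$. Join $s$ to $\alpha$, and
$\beta$ to $t$, by polygonal paths inside the two faces. Each path needs only
$O(m)$ edges, since it can follow the boundary of its face closely. Taking
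$m=\Theta(n)$ and subdividing these paths gives exactly $n$ vertices.

Consider the process that follows $\RR$ on $Q$ and on the ring $PRLPD$, and
follows $\A$ everywhere else. The added paths are more than $k$ hops from the
vertices where $\RR$ is used. So this process can be coupled with $\A$ to agree
for $T$ steps with probability at least $3/4$. We show that it reaches $t$
within $T$ steps with probability at most $1/4$. The expected time taken by $\A$
is then at least $T/2$. Below, $C$ and $\gamma<1$ are constants that depend only
on $\RR$ and on the fixed expansion of $P$. There are two bad events.

\emph{First bad event: within $T$ steps, the packet crosses the filter eastward
and exits it in a state that is in no lane.} A crossing of the filter takes at
least $m$ transitions of the row chain, and the last of these crosses $P$. If
that transition starts in a recurrent class, then the class is a lane. The
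probability that a finite chain is still transient after $m-1$ transitions is at
most $C\gamma^m$. The packet enters the filter at most $T$ times, so this event
has probability at most $TC\gamma^m$.

To define the second event, fix a loose lane $x$. A transition $\xi\to\eta$ of
the row chain moves the packet $d(\xi,\eta)\in\{-1,0,1\}$ joints to the east.
Let $v$ be the mean of $d$ under the stationary distribution on $x$. If $v\le0$,
call the eastward stretch of $B_x$ \emph{adverse}. Otherwise call its westward
stretch adverse.

\emph{Second bad event: within $T$ steps, for some loose lane $x$, the packet
crosses the adverse stretch of $B_x$ from start to end in lane $x$.} By symmetry
assume that $v\le0$. The row chain is irreducible on $x$, so its Poisson
equation has a solution. That is, there is a function $\varphi\ge0$ on $x$ with
\[
   \EXP\{\,d(\xi,\eta)+\varphi(\eta)\mid\xi\,\}-\varphi(\xi)=v
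   \qquad\text{for all }\xi\in x .
\]
An \emph{attempt} begins when the packet enters the start of the stretch in lane
$x$, and ends when it exits the stretch. During an attempt, let
$Y=i+\varphi(\xi)$ when the packet is in state $\xi$ at joint
$i\in\{0,\ldots,m\}$. Then $Y\ge0$, each attempt begins with $Y\le C$, and each
transition changes $Y$ by at most $C$, with conditional mean $v$. So a
transition increases $Y^2$ by at most $2Yv+C^2\le C^2$ in conditional
expectation.

Let $\Phi$ equal $Y^2$ during attempts and $0$ between them, and freeze $\Phi$
at the first successful attempt, when $\Phi\ge m^2$. Each beginning of an
attempt, and each transition within one, increases $\EXP\{\Phi\}$ by at most
$C^2$. At most $2T$ of these occur in $T$ steps. By Markov's inequality, an
attempt succeeds within the first $2T$ of them with probability at most
$2TC^2/m^2$. Summing over $x$, the second event has probability at most
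$2r\delta C^2$.

For small $\delta$ and large $m$, the two bounds sum to at most $1/4$. It remains
to show that the packet cannot reach $t$ within $T$ steps if neither event
occurs. Suppose that it does. Consider the first time that it exits the side
terminal of $L$, and the last time before this that it enters $Q$ at the start
of $Q$. After this entry it crosses the filter and emerges in a lane $x$. It
then stays in one component of the lane graph.

If $x$ is loose, the packet has to cross $B_x$ in lane $x$, and the second bad
event occurs. If $x$ is a wall lane, the packet reaches the side terminal of $R$
in a wall lane, and $R$ connects such lanes only to right lanes at its two ends.
By Lemma~\ref{lem:sides}, the wire $PDP$ connects right lanes only to right
lanes. So does $L$, and it connects none of them to its side terminal. The
packet therefore never exits there, a contradiction.
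\end{proof}

\section{Deterministic Algorithms}

A deterministic bounded-memory algorithm that reaches $t$ does so in $O(n)$
steps. By Theorem~\ref{thm:main}, every such algorithm therefore fails on some
connected plane graph. We now bound the size of that graph.

\begin{theorem}\label{thm:bits}
Fix $k$. A deterministic algorithm of radius $k$ that works for all connected
plane graphs with at most $n$ vertices needs a header of at least
$\frac13\log_2\log_2 n-O(1)$ bits.
\end{theorem}

\begin{proof}
With $b$ bits we have $q=2^{b+1}$. We show that the algorithm fails on a graph
with $2^{O(q^3)}$ vertices. The rule $\RR$ is deterministic, and we can take
$M=2^{O(q^2)}$. Write $|W|$ for the number of corridors of $W$.

No lane runs both ways. Indeed, a deterministic packet that repeats a state
further east along the row moves periodically, and visits only finitely many
joints to the west, so Lemma~\ref{lem:row} rules this out. The wire
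$J_{31}J_{21}^{-1}J_{23}$ in the proof of Lemma~\ref{lem:junction} would then
contradict Lemma~\ref{lem:perm}(b) directly. So we may treat all lanes as wall
lanes, and dispense with $f_x$ and $B_x$. We may also take $m=q+1$, since a
deterministic chain on $X$ is no longer transient after $q$ transitions. The
packet then never reaches $t$.

This version of the proof uses \eqref{eq:star} only through
Lemma~\ref{lem:perm}. The wires to which that lemma is applied are the filter,
the wires formed from the $J_{ij}$ and from padded paths of bounded length by a
bounded number of gluings and inversions, and the segments of these. Each
inversion is of a wire of bounded twist, and multiplies the size by
$O(M\cdot r!)$. So, for some $\Gamma=2^{O(q^2)}$, the proof works for any wire
$P$ of twist $0$ and idempotent behaviour $e$ such that \eqref{eq:star} holds for
wires of size at most $\Gamma|P|$.

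To find such a $P$, start with a single corridor of shift $0$. If
\eqref{eq:star} fails for a wire of size at most $\Gamma|P|$, let $W$ be an
idempotent power of that wire. Its behaviour is strictly below $e$. Replace $P$
by an idempotent power of $WhW$, where $h$ is a path of twist $-2\tau(W)$. The
new wire has twist $0$ and behaviour $e'<e$, and it is larger by a factor of
$2^{O(q^2)}$.

We claim that this happens at most $2q$ times. Let $I(e)$ be the set of states
that cross under $e$, and let $F(e)$ be the set of states in which these
crossings finish. If $e'\le e$, then $I(e')\subseteq I(e)$ and
$F(e')\subseteq F(e)$. It is enough to show that equality in both implies
$e'=e$. Since $e'=ee'=e'e$, the two behaviours agree on states outside $I(e)$.
Suppose that $\xi$ crosses $e$, say eastward, and finishes in $\eta$. Some
$\xi'$ crosses $e'$ and also finishes in $\eta$. Run $\xi$ through $ee'$, and run
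$\xi'$ through $e'e'$. Both runs reach the middle joint in state $\eta$. The
second run exits at the far end in state $\eta$, so it never crosses the first
factor backward. The two runs therefore agree from the middle joint on. Hence
$e'=ee'$ also takes $\xi$ to $\eta$, which proves the claim.

Thus $|P|=2^{O(q^3)}$. By the grid bound in Tamassia's theorem, $U$ has a level
drawing whose size is polynomial in $|U|$ and $M$. The final graph therefore has
$2^{O(q^3)}$ vertices.
\end{proof}

\begin{theorem}\label{thm:udg}
No deterministic bounded-memory routing algorithm works for all connected unit
disk graphs.
\end{theorem}

\begin{proof}
Let $\A^*$ have radius $k$ and header set $S$. The deterministic algorithms with
radius 1 and header set $S$ form a product of finite sets, which is compact.
Failure on a given instance depends on finitely many decisions, so it is an open
condition. By Theorem~\ref{thm:main}, there is therefore a \emph{finite} family
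of connected plane instances of maximum degree 3 such that each of these
algorithms fails on one of them.

Scale the family by a large factor. On each edge, put points at equal spacing
between $0.9$ and $1$, with one of them at the midpoint. Around each original
vertex $v$, replace the points in a large disk by a star of at most three paths
that meet at $v$ at wide angles and otherwise stay more than unit distance
apart. Choose this star as a function of $v$ and its neighbours only. Since the
family is finite, we can choose first the radius of the disks and then the scale
so that each graph $G$ becomes a unit disk graph $G^*$ that is a subdivision of
$G$, with every midpoint more than $k$ hops from the disks.

Define an algorithm of radius 1 on the original family as follows. When the
packet arrives at $v$ from $u$, simulate $\A^*$ from the moment that it steps off
the midpoint of $uv$ towards $v$ with the current header. (At the first step,
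simulate it from $s$.) Stop when it steps off the midpoint of an edge $vw$
towards $w$, and forward the packet to $w$ with the resulting header. If this
never happens, act arbitrarily. The simulation needs only $s$, $t$, $u$, $v$ and
the neighbours of $v$. This algorithm reaches $t$ in $G$ whenever $\A^*$ does so
in $G^*$. It fails on some $G$, so $\A^*$ fails on $G^*$.
\end{proof}

\section{Conclusions}

In plane graphs, no routing algorithm with a bounded header is asymptotically
faster than a random walk in the worst case, and no deterministic one guarantees
delivery. These results do not determine exactly how much memory is needed.
Also, the algorithm in Theorem~\ref{thm:main} is not told $n$, and Ramsey's
theorem gives no useful bound on the precision of the coordinates. We leave
three problems.

\begin{op}
Deterministic routing in plane graphs with real coordinates needs
$\Omega(\log\log n)$ header bits, and $O(\log n)$ bits suffice \cite{brav}. What
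is the true order of growth?
\end{op}

\begin{op}
Does Theorem~\ref{thm:main} remain true when the algorithm's probabilities may
depend on $n$?
\end{op}

\begin{op}
Does Theorem~\ref{thm:main} hold for unit disk graphs, or for plane graphs on an
integer grid of polynomial size?
\end{op}

\end{document}
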